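\documentclass[aps,preprint]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Joule-Thomson expansion of torus-like black holes in any causal nonlinear electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Joule-Thomson behavior of the torus-like black hole for every causal nonlinear
electrodynamics and for arbitrary electric and magnetic charges. There is never a critical point, and
there is exactly one inversion curve. The known Maxwell curve is a sharp upper bound for it. An
isenthalpic curve has one inversion point if the mass is below the electromagnetic self-energy, and none
otherwise. We also classify the hyperbolic and spherical cases, and find that the horizon topology can
decide whether inversion occurs at all. For spherical horizons, the ratio of the minimum inversion
temperature to the critical temperature takes exactly the values in $(0,1)$. For theories that soften
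monotonically as the field grows, such as Born-Infeld theory, it takes exactly the values in $(0,1/2]$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Black holes carry an entropy and a temperature \cite{Bekenstein,Hawking}. In anti-de Sitter (AdS) space
they can also be given a pressure and a volume,
\begin{equation}
P=-\frac{\Lambda}{8\pi},\qquad V=\left(\frac{\partial M}{\partial P}\right)_{S,Q},
\end{equation}
with the mass $M$ playing the role of enthalpy \cite{Kastor}. In this extended phase space the spherical
Reissner-Nordstr\"om-AdS (RN-AdS) black hole has a critical point of Van der Waals type \cite{Kubiznak}.

A process at constant mass is then a Joule-Thomson expansion. \"Okc\"u and Ayd\i ner \cite{Okcu} studied
it for the RN-AdS black hole. They found that the minimum inversion temperature and the critical
temperature satisfy $T_i^{min}/T_c=1/2$, compared with $3/4$ for the Van der Waals fluid. Liang, Lin and
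Mu \cite{Liang} treated the torus-like black hole of Einstein-Maxwell theory and obtained the inversion
curve
\begin{equation}
T_i^{\rm Maxwell}(P)=2\left(\frac{2P}{3}\right)^{3/4}\sqrt{\frac{Q}{\pi}}.
\label{eqn:Maxwell}
\end{equation}
They concluded that the toroidal topology removes the critical point but leaves the Joule-Thomson effect
in place.

Many other models have been examined one at a time. They include higher dimensions \cite{Mo},
Born-Infeld theory \cite{Bi,Tataryn}, other nonlinear Lagrangians \cite{Kruglov,Kamo}, and ModMax theory
with all three horizon topologies \cite{Panah}. The inversion curves in these works mostly have the same
shape, but the ratio varies. For Born-Infeld theory the numerical results of Ref.~\cite{Bi} approach
$1/2$ from below, while about $0.537$ was reported for the Bardeen-AdS black hole \cite{Pu}. To our
knowledge, it has not been established which of these features are independent of the model.

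A separate line of work derives model-independent statements from causality of the electromagnetic field
\cite{Schellstede,RT1}. Causality restricts the number of horizons \cite{Hale,RT3} and the extremal mass
and entropy \cite{Abe,RT3}. Guzm\'an \cite{Guzman} recently showed that it also gives $\pi r_cT_c\le1/3$
at a critical point of a spherical black hole.

Here we apply causality to the Joule-Thomson expansion. For the torus-like black hole we extend the
results of Ref.~\cite{Liang} from Maxwell theory to every causal theory, and we prove that
Eq.~(\ref{eqn:Maxwell}) is the highest possible inversion curve. For each topology we find exactly which
isenthalpic curves have an inversion point. For the sphere we find the exact range of $T_i^{min}/T_c$.
All derivations are analytic.

Section \ref{sec:TL} collects the thermodynamics of the black holes and the causality condition. Section
\ref{sec:JT} treats the expansion, first for the torus and then for the other topologies. Section
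\ref{sec:con} compares the three cases.

\section{A brief review on torus-like black holes in nonlinear electrodynamics}
\label{sec:TL}
\subsection{Thermodynamics}
Consider four-dimensional Einstein-AdS gravity minimally coupled to a Lorentz-invariant electrodynamics
with Hamiltonian density $\mathcal H(\mathbf D,\mathbf B)$. The static black holes have the metric
\begin{equation}
ds^2=-G(r)dt^2+G^{-1}(r)dr^2+r^2d\Sigma_k^2 .
\end{equation}
Here $d\Sigma_k^2$ is a closed surface of constant curvature $k$ and area $\omega$. The torus-like black
hole \cite{Huang} has $k=0$ and $\omega=4\pi^2$. We keep $k=\pm1$ for comparison.

The fields are radial, with $D=q_e/r^2$ and $B=q_m/r^2$, and we take $q^2=q_e^2+q_m^2>0$. The energy
density is $\rho(r)=\mathcal H(q_e/r^2,q_m/r^2)$ and the radial pressure is $-\rho$ (see, e.g.,
Refs.~\cite{Wang,RT3}). The Einstein equations reduce to $(rG)'=k+8\pi r^2(P-\rho)$, so that
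\begin{equation}
G(r)=k+\frac{8\pi Pr^2}{3}-\frac{8\pi}{\omega r}\left[M-\mathcal E(r)\right],\qquad
\mathcal E(r)=\omega\int_r^\infty\rho(r')\,r'^2dr' .
\end{equation}
The electromagnetic self-energy is $\mathcal E_0=\mathcal E(0)$, which may be infinite. In terms of the
horizon radius $r_+$,
\begin{equation}
M=\frac{\omega kr_+}{8\pi}+\frac{\omega Pr_+^3}{3}+\mathcal E(r_+),\qquad
S=\frac{\omega r_+^2}{4},\qquad V=\frac{\omega r_+^3}{3},
\label{eqn:M}
\end{equation}
\begin{equation}
T=\frac{k}{4\pi r_+}+2r_+\left[P-\rho(r_+)\right].
\label{eqn:T}
\end{equation}
The charges and the couplings of $\mathcal H$ are held fixed throughout, and then $dM=TdS+VdP$. Maxwell
theory has $\rho=q^2/(2r^4)$. On the torus we write $Q=\pi q$, which reproduces the formulas of
Ref.~\cite{Liang}.

We use whichever of $r$, $u=1/r$ and $x=1/r^2$ is convenient as the variable. In thermodynamic formulas
they are evaluated at the horizon. Define
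\begin{equation}
y=8\pi\frac{d\rho}{dx},\qquad \bar y=\frac1x\int_0^xy\,dx'=\frac{8\pi\rho}{x},\qquad
\chi=\frac{d\ln y}{d\ln x}.
\end{equation}
For a purely electric black hole $y=8\pi qE$, where $E$ is the electric field.

\subsection{The causality condition}
We assume that $\mathcal H$ vanishes at zero field and is twice continuously differentiable at all
nonzero parallel fields. We also assume a Maxwell weak-field limit, so that
\begin{equation}
\lim_{x\to0}\frac yx=\kappa\equiv8\pi q^2 .
\label{eqn:weak}
\end{equation}
A ModMax limit only rescales $q$. Such a theory is called causal if small perturbations of uniform
backgrounds propagate with real, nonzero speeds not exceeding that of light. The only consequence we
need is
\begin{equation}
0<\chi\le1 .
\label{eqn:causal}
\end{equation}
This inequality is known. It is the Rayleigh bound in Theorem 2 of Ref.~\cite{Guzman}, and closely
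related conditions are used in Refs.~\cite{Abe,RT3}. We recall the derivation.

Write $\mathcal H$ as a function of $X=\mathbf D^2/2$, $Y=\mathbf B^2/2$ and
$Z=\mathbf D\cdot\mathbf B$. Then
\begin{equation}
\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix}
=\mathsf C\begin{pmatrix}\mathbf D\\ \mathbf B\end{pmatrix},\qquad
\mathsf C=\begin{pmatrix}\mathcal H_X&\mathcal H_Z\\ \mathcal H_Z&\mathcal H_Y\end{pmatrix},
\end{equation}
and Lorentz invariance is the condition $\det\mathsf C=1$ \cite{RT3}. Take a uniform background
$h=(D,B)^T=x(q_e,q_m)^T$ along the third axis. Let $\mathsf A$ be the Hessian of $\mathcal H$ restricted
to fields along this axis. Then
\begin{equation}
h^T\mathsf Ch=x\frac{d\rho}{dx},\qquad h^T\mathsf Ah=x^2\frac{d^2\rho}{dx^2},\qquad
\chi=\frac{h^T\mathsf Ah}{h^T\mathsf Ch}.
\end{equation}
The matrix $\mathsf C$ is definite because $\det\mathsf C=1$. It is positive by Eq.~(\ref{eqn:weak}) and
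continuity, so $y>0$.

For a wave moving along the first axis, let $a_j=(\delta D_j,\delta B_j)^T$. The linearized field
equations are
\begin{equation}
\partial_ta_3=\mathsf{JC}\,\partial_1a_2,\qquad \partial_ta_2=-\mathsf{JA}\,\partial_1a_3,\qquad
\mathsf J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Since $-\mathsf{JCJ}=\mathsf C^{-1}$, the squared speeds are the eigenvalues of
$\mathsf C^{-1}\mathsf A$. The quotient $\chi$ lies between these eigenvalues, which gives
Eq.~(\ref{eqn:causal}).

By Eq.~(\ref{eqn:causal}), $y$ increases strictly with $x$, while $y/x$ does not increase. Therefore
\begin{equation}
y\le\kappa x,\qquad \frac y2\le\bar y<y .
\label{eqn:basic}
\end{equation}
Equality in either of the two weak inequalities holds only if $y=\kappa x$ on the whole interval
$(0,x]$. The mean $\bar y$ is strictly increasing as well. Both $y$ and $\bar y$ tend to the same limit
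$y_\infty\in(0,\infty]$ as $x\to\infty$.

To prove sharpness we need a converse, which is due to Russo and Townsend \cite{RT1,RT2,RT3}. A self-dual
theory is specified by its restriction $\mathcal H=\mathfrak h(\xi)$ to parallel fields, where
$\xi=(D^2+B^2)/2$. It is causal if and only if
\begin{equation}
0<\mathfrak h'\le1,\qquad \mathfrak h''\le0,\qquad \mathfrak h'+2\xi\mathfrak h''>0 .
\end{equation}
In our variables $y=\kappa x\mathfrak h'$ and $\chi=1+2\xi\mathfrak h''/\mathfrak h'$. Hence every smooth
$y$ that obeys Eq.~(\ref{eqn:causal}) and equals $\kappa x$ near $x=0$ belongs to a causal theory.

Our main example is Born-Infeld theory with maximal field $b$. With $z=qx/b$, it has
\begin{equation}
\rho=b^2\left(\sqrt{1+z^2}-1\right),\qquad y=\frac{y_\infty z}{\sqrt{1+z^2}},\qquad
\chi=\frac1{1+z^2},\qquad y_\infty=8\pi qb .
\label{eqn:BI}
\end{equation}

\section{Joule-Thomson expansion}
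\label{sec:JT}
In the expansion the pressure falls at fixed $M$. The black hole cools where the coefficient
$\mu=(\partial T/\partial P)_M$ is positive and heats where it is negative. We consider states with
$P>0$ and $T>0$, and begin with the properties common to all three topologies.

The equation of state (\ref{eqn:T}) can be written as
\begin{equation}
P=\frac{uT}{2}+\frac{x(\bar y-k)}{8\pi}=\frac12\int_0^u\left[T-T_s(u')\right]du',\qquad
T_s(u)=\frac{u(k-y)}{2\pi}.
\label{eqn:eos}
\end{equation}
Thus $\partial P/\partial r_+=0$ exactly when $T=T_s$, so $T_s$ is the spinodal temperature. From
Eq.~(\ref{eqn:eos}) and the first law,
\begin{equation}
\left(\frac{\partial T}{\partial P}\right)_{r_+}=2r_+,\qquad
\left(\frac{\partial T}{\partial r_+}\right)_P=\frac{T-T_s}{r_+},\qquad
\left(\frac{\partial r_+}{\partial P}\right)_M=-\frac{2r_+^2}{3T}.
\label{eqn:partials}
\end{equation}
The heat capacity and the Joule-Thomson coefficient follow:
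\begin{equation}
C_P=\frac{2ST}{T-T_s},\qquad
\mu=\frac{4r_+}{3T}\left[T-T_i(u)\right]=\frac{8r_+^2}{3T}\left[P-P_i(u)\right],
\label{eqn:mu}
\end{equation}
where
\begin{equation}
T_i(u)=-\frac{T_s(u)}2=\frac{u(y-k)}{4\pi},\qquad P_i(u)=\frac{x(y+\bar y-2k)}{8\pi}.
\label{eqn:inv}
\end{equation}
Equation (\ref{eqn:inv}) is the inversion curve in parametric form. For spherical Born-Infeld black
holes it agrees with the four-dimensional case of Eq.~(36) of Ref.~\cite{Bi}.

Let $M_i(u)$ be the mass along this curve. Differentiating Eqs.~(\ref{eqn:inv}) and (\ref{eqn:eos}) and
using the first law gives
\begin{equation}
\frac{dT_i}{du}=\frac{y-k+2\chi y}{4\pi},\qquad
\frac{dP_i}{du}=\frac u2\frac{dT_i}{du}+\frac32T_i,\qquad
\frac{dM_i}{du}=\frac23S\,\frac{dT_i}{du}.
\label{eqn:mono}
\end{equation}
Wherever $T_i>0$ we have $y>k$, and all three derivatives are positive.

Suppose that $y_\infty>k$. Then $T_i$ and $P_i$ diverge as $u\to\infty$, and
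\begin{equation}
\lim_{u\to\infty}M_i=\mathcal E_0 .
\label{eqn:Mlimit}
\end{equation}
For $\mathcal E_0=\infty$ this is immediate from Eq.~(\ref{eqn:M}). For finite $\mathcal E_0$, the fact
that $\rho$ decreases with $r$ gives $\rho r^3/3\le\int_0^r\rho\,r'^2dr'\to0$. Equation
(\ref{eqn:basic}) gives $P_i\le3\rho+x/(4\pi)$, so $P_ir_+^3\to0$ and Eq.~(\ref{eqn:Mlimit}) follows.

Next we show that each isenthalpic curve is connected. Let $m(r)$ be the mass function in
Eq.~(\ref{eqn:M}) at fixed $P$, so that $G=8\pi[m(r)-M]/(\omega r)$. The derivative $m'(r)$ has the sign
of $8\pi P-x(\bar y-k)$. Once $x(\bar y-k)$ is positive, it increases strictly with $x$. Hence $m(r)$
either increases everywhere, or decreases to a single minimum and then increases. In particular, a root
of $G$ with $T>0$ is the largest root, and it is the event horizon.

Now lower $P$ to any smaller positive value at fixed $M$. Then $G$ becomes negative at the old horizon,
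so it has a root on the increasing branch of $m$, where $T>0$. The allowed pressures at fixed $M$
therefore form an interval starting at $P=0$. On this interval $r_+$ and $T$ are differentiable
functions of $P$.

At a zero of $\mu$ we have $T_i=T>0$. Equations (\ref{eqn:partials}) and (\ref{eqn:mono}) then give
\begin{equation}
\left(\frac{\partial(T-T_i)}{\partial P}\right)_M=-\frac{2}{3T}\frac{dT_i}{du}<0 .
\end{equation}
So $\mu$ can cross zero only from positive to negative values as $P$ grows. \emph{For every causal theory
and every topology, an isenthalpic curve has at most one inversion point, and this point is the global
maximum of its temperature.}

\subsection{The torus-like black hole}
For $k=0$ the spinodal temperature $T_s=-uy/(2\pi)$ is negative. Hence $\partial P/\partial r_+<0$ and
$C_P>0$ in every state. At fixed $P$ the temperature rises strictly from zero to infinity as $r_+$ grows
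from its extremal value. There is thus exactly one black hole for each point of the $T-P$ plane, and no
critical point.

The inversion curve is
\begin{equation}
T_i=\frac{uy}{4\pi},\qquad P_i=\frac{x(y+\bar y)}{8\pi}.
\label{eqn:TLinv}
\end{equation}
By Eq.~(\ref{eqn:mono}) it is a single increasing curve from the origin to infinity. It has no upper
branch, and $T_i^{min}=0$. At fixed $P$, both $T$ and $P-P_i(u)$ increase with $r_+$. By
Eq.~(\ref{eqn:mu}), the black hole therefore cools above the curve and heats below it.

We now bound the position of the curve. Equation (\ref{eqn:basic}) gives $xy\le16\pi P_i/3$, and so
\begin{equation}
(4\pi T_i)^4=(xy)^3\,\frac yx\le\kappa\left(\frac{16\pi P_i}{3}\right)^3 .
\end{equation}
Inserting $\kappa=8Q^2/\pi$, we obtain
\begin{equation}
T_i(P)\le2\left(\frac{2P}{3}\right)^{3/4}\sqrt{\frac Q\pi}=T_i^{\rm Maxwell}(P).
\label{eqn:envelope}
\end{equation}
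\emph{The Maxwell inversion curve is an upper bound for the inversion curve of every causal theory with
the same charge.} Equality at a given pressure requires $y=\kappa x$ everywhere outside that horizon,
so that the exterior metric is the Maxwell one. Every point of the $T-P$ plane that cools in Maxwell
theory cools in all causal theories.

The shape of the curve is also restricted. From Eq.~(\ref{eqn:TLinv}),
\begin{equation}
\frac{d\ln T_i}{d\ln P_i}=\frac{1+2\chi}{2(2+\chi)}\left(1+\frac{\bar y}{y}\right),\qquad
\frac{P_iV}{T_iS}=\frac23\left(1+\frac{\bar y}y\right).
\end{equation}
Equations (\ref{eqn:causal}) and (\ref{eqn:basic}) then yield
\begin{equation}
\frac38<\frac{d\ln T_i}{d\ln P_i}<1,\qquad 1\le\frac{P_iV}{T_iS}<\frac43 .
\label{eqn:strip}
\end{equation}
For a general state, $PV/(TS)=2P/[3(P-\rho)]$ decreases with $P$ at fixed $r_+$. Together with
Eq.~(\ref{eqn:mu}), this gives a criterion that does not refer to the Lagrangian. \emph{The torus-like
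black hole cools whenever $TS>PV$ and heats whenever $TS\le3PV/4$.}

None of the four constants in Eq.~(\ref{eqn:strip}) can be improved. Maxwell theory has $P_iV=T_iS$, and
Born-Infeld theory has $\bar y/y\to1$ at high pressure. For the slope, recall that $\chi$ can be chosen
freely in $(0,1]$ away from $x=0$. If $\chi=1$ up to some $x$ and then falls quickly to nearly zero, the
slope just after the fall approaches $3/8$. If $\chi$ stays nearly zero over a long range of $\ln x$ and
then returns quickly to $1$, the slope approaches $1$.

It remains to decide which isenthalpic curves meet the inversion curve. As $u\to0$ we have $P_i=O(u^4)$,
so $M_i\to0$. By Eqs.~(\ref{eqn:mono}) and (\ref{eqn:Mlimit}), $M_i$ takes each value in
$(0,\mathcal E_0)$ exactly once. \emph{An isenthalpic curve has an inversion point if and only if}
\begin{equation}
0<M<\mathcal E_0 .
\label{eqn:window}
\end{equation}
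A black hole with $M\ge\mathcal E_0$ cools at every pressure. To see this, let $P\to0$ at fixed $M$.
Since $\rho(r_+)<P$, we have $r_+\to\infty$. Then $PV\to M>0$ while $P_i(u)V\to0$. Thus $\mu>0$ at low
pressure, and $\mu$ has no zero. The threshold does not appear in Maxwell theory, where $\mathcal E_0$ is
infinite.

For Born-Infeld theory all of this is explicit. With $c=\sqrt{1+z^2}$, Eq.~(\ref{eqn:TLinv}) gives
$P_i=b^2(2c-1-1/c)$. Solving for $c$ yields
\begin{equation}
T_i=2\sqrt{qb^3}\,\frac{(c^2-1)^{3/4}}{c},\qquad
c=\frac14\left[1+\frac{P_i}{b^2}+\sqrt{\left(1+\frac{P_i}{b^2}\right)^2+8}\,\right].
\end{equation}
This curve follows Eq.~(\ref{eqn:Maxwell}) at low pressure and grows as $\sqrt{2qbP_i}$ at high
pressure. The threshold mass is $\mathcal E_0=\omega\sqrt{q^3b}\,\Gamma(1/4)^2/(6\sqrt\pi)$.

\subsection{Hyperbolic and spherical black holes}
For $k=-1$ the spinodal temperature is again negative, so $C_P>0$ and there is no critical point. The
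inversion curve increases from the origin to infinity. As $u\to0$,
$M_i\simeq-\omega r_+/(24\pi)\to-\infty$. With the mass normalized as in Eq.~(\ref{eqn:M}), an
isenthalpic curve therefore has an inversion point if and only if $M<\mathcal E_0$.

For $k=1$ there are two cases. If $y_\infty\le1$, then $T_i(u)<0$ for all $u$. By Eq.~(\ref{eqn:mu}),
every state cools and there is no inversion curve.

If $y_\infty>1$, the strictly increasing function $y+\bar y$ equals $2$ at exactly one point $u_0$. There
$y>1>\bar y$, so $T_i(u_0)>0$. The pressure $P_i$ is positive exactly for $u>u_0$. The inversion curve
starts at $P=0$ and $T_i^{min}=T_i(u_0)$, and it increases to infinity. An isenthalpic curve has an
inversion point if and only if $M_i(u_0)<M<\mathcal E_0$.

\emph{Thus a charged toroidal or hyperbolic black hole always has an inversion curve, whereas a
spherical one has it if and only if $y_\infty>1$.} In Born-Infeld theory the last condition reads
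$8\pi qb>1$. This is the known boundary between the RN-like and Schwarzschild-like regimes
\cite{Gunasekaran,RT3}.

\subsection{The minimum inversion temperature and the critical temperature}
Let $k=1$ and $y_\infty>1$. The function $T_s(u)$ vanishes at $u=0$, is positive while $y<1$, and is
negative once $y>1$. It therefore attains a positive maximum at some $u_c<u_0$. By Eq.~(\ref{eqn:eos}),
the isotherm with
\begin{equation}
T_c=\max_uT_s(u)
\label{eqn:Tc}
\end{equation}
satisfies $\partial P/\partial r_+=\partial^2P/\partial r_+^2=0$ and $P>0$ at $u_c$. All hotter isotherms
have $\partial P/\partial r_+<0$. So $T_c$ is the critical temperature, or the highest one if there are
several critical points.

Setting $P=0$ in Eq.~(\ref{eqn:eos}) shows that the minimum inversion temperature is an average of the
spinodal temperature,
\begin{equation}
T_i^{min}=\frac1{u_0}\int_0^{u_0}T_s(u)\,du .
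\label{eqn:average}
\end{equation}
Comparison with Eq.~(\ref{eqn:Tc}) gives
\begin{equation}
0<\frac{T_i^{min}}{T_c}<1 .
\label{eqn:ratio1}
\end{equation}

We show that causal theories fill this interval. The ratio is unchanged by a rescaling of $u$ in $y(u)$.
It is also continuous under uniform convergence of $y$ on bounded intervals, because $u_0$ is the zero of
a strictly increasing function and $T_c$ is a maximum over $[0,u_0]$.

For the lower end, take Born-Infeld theory and rescale so that $x=z$. As $y_\infty\to1^+$ we have
$x_0=u_0^2\to\infty$, while $T_c$ tends to a positive limit. Equation (\ref{eqn:BI}) gives
$\bar y>1-1/x$, so
\begin{equation}
4\pi T_i^{min}=u_0\left[1-\bar y(u_0)\right]<\frac1{u_0}\to0 .
\end{equation}
The limit $y_\infty\to\infty$ is Maxwell theory, with ratio $1/2$. Born-Infeld black holes therefore take
every value in $(0,1/2)$.

For the upper end, take $0<\epsilon<2/3$ and
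\begin{equation}
y=\begin{cases}
4u^2/(27\epsilon^2), & u\le3\epsilon/2,\\
1-\epsilon/u, & 3\epsilon/2\le u\le1,\\
(1-\epsilon)u^2, & u\ge1 .
\end{cases}
\label{eqn:example}
\end{equation}
This function is continuous. It has $\chi=1$ on the outer pieces and
$\chi=\epsilon/[2(u-\epsilon)]\in(0,1]$ on the middle piece. The spinodal temperature increases on the
first piece, equals $T_c=\epsilon/(2\pi)$ on the second, and decreases on the third.

Since $y(u_0)>1$, we have $u_0>1$. Then $T_i^{min}<T_c$ implies $y(u_0)<1+2\epsilon$, that is,
$u_0^2<(1+2\epsilon)/(1-\epsilon)$. On $[1,u_0]$ we have $T_s\ge T_s(u_0)=-2T_i^{min}>-2T_c$. Equation
(\ref{eqn:average}) now gives
\begin{equation}
\frac{T_i^{min}}{T_c}\ge\frac{1-3\epsilon/2-2(u_0-1)}{u_0}\to1\qquad(\epsilon\to0).
\end{equation}
To make the example smooth, convolve $\ln y$ with a narrow, even, nonnegative kernel of compact support
in the variable $\ln u$. This preserves Eq.~(\ref{eqn:causal}) and the behavior near $u=0$, so the result
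belongs to a causal self-dual theory. So do the functions $y^\lambda(\kappa x)^{1-\lambda}$ with
$0\le\lambda\le1$, which connect it to Maxwell theory. \emph{Hence the values of $T_i^{min}/T_c$ in
causal theories are exactly those in $(0,1)$.}

In Eq.~(\ref{eqn:example}), $\chi$ first falls and then rises again. The familiar causal models do not
behave in this way. We say that a theory \emph{softens monotonically} (for the given ratio of charges) if
$\chi$ is a nonincreasing function of $x$. Equivalently, $\ln y$ is concave in $\ln u$.

Maxwell, ModMax and Born-Infeld theory belong to this class. So does any causal self-dual theory whose
Lagrangian at $B=0$ is a power series $\ell(\tau)$ in $\tau=E^2/2$ with nonnegative coefficients. Indeed,
$D=E\ell'$ gives $1/\chi=1+2\,d\ln\ell'/d\ln\tau$, and $\ln\ell'$ is convex in $\ln\tau$ for such a
series.

For this class we now show that the ratio cannot exceed $1/2$. Rescale so that $u_0=1$, and put
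$\eta=4\pi T_i^{min}$. At $u=1$ we have $y=1+\eta$ and $\bar y=1-\eta$, so
\begin{equation}
\eta=\int_0^12u(1-y)\,du .
\label{eqn:eta}
\end{equation}
The inequality $\bar y\ge y/2$ gives $\eta\le1/3$. If $\eta=1/3$, then $y=\kappa x$ for $u\le u_0$, and
the ratio has the RN-AdS value $1/2$. Assume therefore that $0<\eta<1/3$, and suppose for contradiction
that $T_c\le2T_i^{min}$. By Eq.~(\ref{eqn:Tc}), this means that
\begin{equation}
y(u)\ge1-\frac\eta u\qquad\text{for all }u>0 .
\label{eqn:suppose}
\end{equation}

We first construct a power law that lies below $y$ near $u=1$. For $\beta>0$ define
\begin{equation}
s=\frac{\eta(1+\beta)}{\beta},\qquad K=(1+\eta)(1+\beta)s^\beta .
\end{equation}
At $\beta=\eta/(1-\eta)$ we have $s=1$ and $K>1$. At $\beta=2$ we have $s=3\eta/2$ and
$K=27\eta^2(1+\eta)/4<1$. Fix a value of $\beta$ in between for which $K=1$. Then $0<\beta<2$ and
$3\eta/2<s<1$, and Eq.~(\ref{eqn:suppose}) gives
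\begin{equation}
y(s)\ge\frac1{1+\beta}=(1+\eta)s^\beta .
\end{equation}
Since $y(1)=1+\eta$, concavity gives $y\ge(1+\eta)u^\beta$ on $[s,1]$. Equation (\ref{eqn:suppose}) also
gives $y(3\eta/2)\ge1/3$, and $y/u^2$ does not increase. Altogether,
\begin{equation}
y\ge\begin{cases}
4u^2/(27\eta^2), & 0\le u\le3\eta/2,\\
1-\eta/u, & 3\eta/2\le u\le s,\\
(1+\eta)u^\beta, & s\le u\le1 .
\end{cases}
\end{equation}
Inserting these bounds into Eq.~(\ref{eqn:eta}) yields
\begin{equation}
\eta\le\frac{15\eta^2}{8}+2\eta\left(s-\frac{3\eta}2\right)+1-s^2
-\frac{2}{2+\beta}\left(1+\eta-\frac{s^2}{1+\beta}\right).
\end{equation}
Put $w=\beta/\eta=(1+\beta)/s>1$. The right side minus the left side equals
$\eta^2N(w)/[\beta(2+\beta)]$, so
\begin{equation}
N(w)\equiv w^2-(4+\beta)w+\frac{(2-\beta)(4+\beta)}{8}\ge0 .
\label{eqn:N}
\end{equation}

We next bound $w$ from above. In terms of $\beta$ and $w$, the condition $K=1$ reads
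\begin{equation}
\ln(w+\beta)+(1+\beta)\ln\frac{1+\beta}{w}=0 .
\label{eqn:K}
\end{equation}
The left side decreases strictly with $w$. At the trial value $w_*=(26+8\beta)/7$ it equals
\begin{equation}
g(\sigma)=\ln\frac{11+15\sigma}{7}+\sigma\ln\frac{7\sigma}{18+8\sigma},\qquad\sigma=1+\beta\in(1,3).
\end{equation}
Direct calculation gives
\begin{equation}
g(1)=g(3)=0,\qquad g'(3)=\frac{39}{56}-\ln2>0,\qquad
g''=\frac{81}{\sigma(9+4\sigma)^2}-\frac{225}{(11+15\sigma)^2}.
\end{equation}
With $v=\sqrt\sigma$, the sign of $g''$ is that of $33-45v+45v^2-20v^3$. This cubic has derivative
$-15(4v^2-6v+3)<0$. It is positive at $v=1$ and negative at $v=\sqrt3$. So there is a
$\sigma_1\in(1,3)$ such that $g$ is convex on $[1,\sigma_1]$ and concave on $[\sigma_1,3]$.

On the concave part $g'\ge g'(3)>0$, which gives $g<0$ on $[\sigma_1,3)$. Convexity then gives $g<0$ on
$(1,\sigma_1]$ too. Comparing with Eq.~(\ref{eqn:K}), we conclude that $1<w<w_*$. But $N$ is convex in
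$w$, and
\begin{equation}
N(1)\le-2-\beta<0,\qquad N(w_*)=-\frac{(2-\beta)(12+15\beta)}{392}<0 .
\end{equation}
Hence $N(w)<0$, which contradicts Eq.~(\ref{eqn:N}).

\emph{Every causal theory that softens monotonically therefore satisfies}
\begin{equation}
0<\frac{T_i^{min}}{T_c}\le\frac12 ,
\label{eqn:ratio2}
\end{equation}
\emph{with equality if and only if the energy density has the Maxwell form for all $r\ge1/u_0$.} Maxwell
and Born-Infeld black holes together realize the whole interval.

\section{Conclusion and discussion}
\label{sec:con}
We have analyzed the Joule-Thomson expansion of the torus-like black hole without choosing a Lagrangian
for the electromagnetic field. The absence of a critical point, the single rising inversion curve and the
value $T_i^{min}=0$, found for Maxwell theory in Ref.~\cite{Liang}, hold in every causal theory. Among
these theories, Maxwell theory has the largest heating region, by Eq.~(\ref{eqn:envelope}). The inversion
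curve also obeys the sharp bounds (\ref{eqn:strip}). When the self-energy is finite, black holes with
$M\ge\mathcal E_0$ cool throughout the expansion.

Table \ref{tab:ratio} compares the topologies. In Maxwell theory $y_\infty$ is infinite, so all three
have an inversion curve. This explains why the existence of the effect was found to be independent of
topology in Ref.~\cite{Liang}. That conclusion does not extend to all causal theories. A Born-Infeld
black hole with $8\pi qb\le1$ has an inversion curve if its horizon is a torus, and none if it is a
sphere.

\begin{table}[htb]
\centering
\begin{tabular}{p{1.75in}|p{0.8in}|p{1.45in}|p{0.75in}|p{0.85in}}
\hline
type & critical point & masses with an inversion point & $T_i^{min}/T_c$ & source\\
\hline
Van der Waals fluid & yes & -- & $3/4$ & \cite{Okcu}\\
torus, Maxwell & no & $M>0$ & -- & \cite{Liang}\\
sphere, Maxwell & yes & $M>M_i(u_0)$ & $1/2$ & \cite{Okcu}\\
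\hline
torus, causal & no & $0<M<\mathcal E_0$ & -- & this work\\
hyperbolic, causal & no & $M<\mathcal E_0$ & -- & this work\\
sphere, causal, $y_\infty\le1$ & model dependent & none & -- & this work\\
sphere, causal, $y_\infty>1$ & yes & $M_i(u_0)<M<\mathcal E_0$ & $(0,1)$ & this work\\
the same, softening monotonically & yes & $M_i(u_0)<M<\mathcal E_0$ & $(0,1/2]$ & this work\\
\hline
\end{tabular}
\caption{Critical points, inversion points and the exact range of $T_i^{min}/T_c$.}
\label{tab:ratio}
\end{table}

For the sphere, Eq.~(\ref{eqn:ratio2}) proves the behavior seen numerically for four-dimensional
Born-Infeld black holes in Ref.~\cite{Bi}, and extends it to every theory that softens monotonically. A
ratio above $1/2$ in a causal theory shows that $\chi$ increases over some range of field strengths. It
was suggested in Ref.~\cite{Pu} that the large ratio of the Bardeen-AdS black hole may come from its
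regular core. Such a core is not necessary for a large ratio. Charged black holes of causal theories are
always singular \cite{RT3}, yet they reach every value below $1$, including the Van der Waals value $3/4$.

These results concern static black holes of four-dimensional Einstein gravity at fixed charges and
couplings. Rotation, scalar hair and higher-curvature terms change the form of the equation of state
(\ref{eqn:eos}) and require a separate analysis.

\begin{thebibliography}{99}
\bibitem{Bekenstein} J.~D.~Bekenstein, Phys. Rev. D \textbf{7}, 2333 (1973).
\bibitem{Hawking} S.~W.~Hawking, Commun. Math. Phys. \textbf{43}, 199 (1975).
\bibitem{Kastor} D.~Kastor, S.~Ray and J.~Traschen, Class. Quant. Grav. \textbf{26}, 195011 (2009).
\bibitem{Kubiznak} D.~Kubiz\v n\'ak and R.~B.~Mann, JHEP \textbf{07}, 033 (2012), arXiv:1205.0559.
\bibitem{Okcu} \"O.~\"Okc\"u and E.~Ayd\i ner, Eur. Phys. J. C \textbf{77}, 24 (2017), arXiv:1611.06327.
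\bibitem{Liang} J.~Liang, W.~Lin and B.~Mu, ``Joule-Thomson expansion of the torus-like black hole,''
arXiv:2103.03119.
\bibitem{Mo} J.-X.~Mo, G.-Q.~Li, S.-Q.~Lan and X.-B.~Xu, Phys. Rev. D \textbf{98}, 124032 (2018),
arXiv:1804.02650.
\bibitem{Bi} S.~Bi, M.~Du, J.~Tao and F.~Yao, ``Joule-Thomson expansion of Born-Infeld AdS black holes,''
arXiv:2006.08920.
\bibitem{Tataryn} M.~B.~Tataryn and M.~M.~Stetsko, ``Thermodynamics of a static electric-magnetic black
hole in Einstein-Born-Infeld-AdS theory with different horizon geometries,'' arXiv:2304.02753.
\bibitem{Kruglov} S.~I.~Kruglov, ``AdS black holes in the framework of nonlinear electrodynamics,
thermodynamics and Joule-Thomson expansion,'' arXiv:2209.05394.
\bibitem{Kamo} D.~A.~Kamo \textit{et al.}, ``Thermodynamics, Joule-Thomson expansion and Ruppeiner
geometry of a dyonic NED-AdS black hole surrounded by quintessence,'' arXiv:2608.24117.
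\bibitem{Panah} B.~Eslam Panah \textit{et al.}, ``Topological Mod(A)Max AdS black holes,''
arXiv:2512.22654.
\bibitem{Pu} J.~Pu, S.~Guo, Q.-Q.~Jiang and X.-T.~Zu, Chin. Phys. C \textbf{44}, 035102 (2020),
arXiv:1905.02318.
\bibitem{Schellstede} G.~O.~Schellstede, V.~Perlick and C.~L\"ammerzahl, Annalen Phys. \textbf{528}, 738
(2016), arXiv:1604.02545.
\bibitem{RT1} J.~G.~Russo and P.~K.~Townsend, ``Causal self-dual electrodynamics,'' arXiv:2401.06707.
\bibitem{Hale} T.~Hale, R.~A.~Hennigar and D.~Kubiz\v n\'ak, ``Excising Cauchy horizons with nonlinear
electrodynamics,'' arXiv:2506.20802.
\bibitem{RT3} J.~G.~Russo and P.~K.~Townsend, ``Black holes and causal nonlinear electrodynamics,''
JHEP \textbf{09}, 133 (2026), arXiv:2601.07789.
\bibitem{Abe} Y.~Abe, M.~M\'edevielle, T.~Noumi and K.~Yoshimura, JHEP \textbf{06}, 007 (2026),
arXiv:2505.23483.
\bibitem{Guzman} A.~Guzm\'an, ``The hidden electrodynamics of black holes: thermodynamic reconstruction
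and causal rigidity,'' arXiv:2612.25614.
\bibitem{Huang} C.-G.~Huang and C.-B.~Liang, Phys. Lett. A \textbf{201}, 27 (1995).
\bibitem{Wang} P.~Wang, H.~Wu and H.~Yang, JCAP \textbf{04}, 052 (2019).
\bibitem{RT2} J.~G.~Russo and P.~K.~Townsend, ``Dualities of self-dual nonlinear electrodynamics,''
arXiv:2407.02577.
\bibitem{Gunasekaran} S.~Gunasekaran, D.~Kubiz\v n\'ak and R.~B.~Mann, JHEP \textbf{11}, 110 (2012).
\end{thebibliography}

\end{document}
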